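\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Hadamard's formula for Lipschitz electromagnetic cavities\\ and local minimality of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
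\maketitle

\noindent
{\bf Abstract:} We prove that the Hadamard boundary formula for simple and multiple Maxwell eigenvalues holds in every Lipschitz cavity, for every Lipschitz deformation, with no assumption on the eigenfields. This is sharp: the formula fails for every weaker modulus of continuity of the boundary, and also for a bi-Lipschitz image of a ball. Analyticity, by contrast, holds for isolated eigenvalues of arbitrary bounded open sets, with a weighted $L^2$ bound for the higher shape derivatives. Using this bound, we show that the ball is a strict local minimizer of the elementary symmetric functions of the first three eigenvalues, under volume or perimeter constraint. Minimality holds in the Lipschitz topology and, for the volume constraint, fails for every weaker modulus.

\section{Introduction}

The subject of this paper is the way in which the resonant frequencies of a cavity $\Omega\subset\R^3$ react to a change of shape when the wall is not smooth. If the wall is a perfect conductor and the permittivity and permeability are equal to one, the eigenvalues $\lambda=\omega^2$, $\omega>0$, are determined by
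\begin{equation}\label{max}
\cu E=\omega H,\quad \cu H=\omega E\quad\text{in }\Omega,\qquad \nu\times E=0,\quad \nu\cdot H=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\nu$ is the outer unit normal, and an imaginary unit has been absorbed into $H$ so that both fields are real.

An eigenvalue $\lambda$ of multiplicity $m$ splits into $m$ eigenvalues when $\Omega$ is replaced by $(I+\zeta)(\Omega)$. Let $\Lambda_s[\zeta]$, $1\le s\le m$, be their elementary symmetric functions. The main theorem of Lamberti and Zaccaron \cite{LZ} states that these functions are real-analytic and that their differentials at $\zeta=0$ are
\begin{equation}\label{had}
d\Lambda_s[\zeta]=\binom{m-1}{s-1}\lambda^{s}\sum_{l=1}^m\int_{\partial\Omega}\bigl(|E^{(l)}|^2-|H^{(l)}|^2\bigr)\,\zeta\cdot\nu\,d\sigma ,
\end{equation}
where $E^{(1)},\dots,E^{(m)}$ is an orthonormal basis of the electric eigenspace. There $\Omega$ and $\zeta$ are of class $C^{1,1}$, and the eigenfields are assumed to lie in $H^2(\Omega)$. We refer to \cite{LZ} for the earlier work of Hirakawa and Jimbo on simple eigenvalues.

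Lamberti, Pauly and Zaccaron \cite{LPZ1,LPZ2} extended the analyticity to bi-Lipschitz deformations of weakly Lipschitz domains, allowing variable coefficients and mixed boundary conditions. In that generality their derivatives are volume integrals. Their surface formulas assume the Gaffney inequality, which gives $H^1$ regularity of the fields. This regularity is in general lost as soon as the cavity has a re-entrant edge.

We determine how much boundary regularity \eqref{had} requires. Theorem~\ref{main} shows that \emph{formula \eqref{had} holds in every bounded Lipschitz domain, with no further hypothesis}. Theorem~\ref{sharp} shows that it fails if the Lipschitz condition on the boundary is replaced by any weaker modulus of continuity. It also fails in the weakly Lipschitz class of \cite{LPZ2}. In both counterexamples the eigenvalue is simple and depends analytically on $\zeta$, but its differential is not represented by any finite measure.

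We then turn to optimization. It is proved in \cite{LZ} that balls are critical for $\Lambda_s$ under volume and perimeter constraints, but the nature of this critical point is not determined there. No global Faber--Krahn inequality holds for the first eigenvalue \cite{KLZ}; the convex case is studied in \cite{HMPS}. The preprint \cite{LPS}, for which we rely on the account in \cite{HMPS}, treats symmetric functions of the lowest eigenvalues on cuboids, and constructs singular perturbations of the ball with arbitrarily small first eigenvalue.

The first eigenvalue of the unit ball $B$ is triple. In Theorem~\ref{ball} we prove that the domains $\Omega_h=\{r\theta:\ \theta\in\Sp,\ 0\le r<1+h(\theta)\}$ with the volume and barycentre of $B$ satisfy
\begin{equation}\label{fk}
\bigl(\lambda_1(\Omega_h)\lambda_2(\Omega_h)\lambda_3(\Omega_h)\bigr)^{1/3}\ge\lambda_1(B)+c\,\|h\|^2_{H^{1/2}(\Sp)}
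\end{equation}
whenever $\|h\|_{W^{1,\infty}}$ is small. The norm in \eqref{fk} is optimal, and smallness with respect to a weaker modulus of continuity does not suffice. The geometric mean can be replaced by the power mean of any exponent larger than an explicit number $p_*\approx-3.55$, and of no smaller exponent. It follows that, for the first eigenvalue, balls are isolated among the solutions of the overdetermined problem of \cite{LZ}. We do not settle the global classification of those solutions, nor the case $p=p_*$.

Several of our tools are borrowed. The analyticity proof is Kato's perturbation series \cite{Kato}, applied to the first order system; what we add is the estimate \eqref{tame}. The boundary values of the fields are obtained by Costabel's splitting \cite{Co} and the theorems of Jerison and Kenig. For nontangential estimates and Rellich identities for Maxwell's equations in Lipschitz domains, see \cite{MMP}. Our bi-Lipschitz counterexample is in the spirit of Jerison's examples for harmonic measure in chord-arc domains \cite{Je}. The proof of \eqref{fk} follows the scheme of Fuglede \cite{Fu}, used for the Dirichlet Laplacian in stronger topologies in \cite{BDV,DL}. Formal second order expansions of Maxwell eigenvalues in ellipsoids are due to Mehl \cite{Me}. Finally, the failure of Hadamard asymptotics for Lipschitz boundaries found in \cite{KT} concerns perturbations which are not small in the Lipschitz norm, so it does not conflict with our results.

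Section~\ref{secpre} sets up the eigenvalue problem and discusses boundary values, and Section~\ref{sectra} moves the problem to a fixed domain. The main theorem is proved in Section~\ref{secmain} and its sharpness in Section~\ref{secsharp}. Section~\ref{secball} deals with the ball. The inequalities for Bessel functions needed there are checked in the Appendix.

\section{Preliminaries on eigenfields and their boundary values}\label{secpre}

Let $\Omega\subset\R^3$ be a bounded open set. We write $H(\cu,\Omega)$ for the space of $L^2$ fields with curl in $L^2$, and $H_0(\cu,\Omega)$ for the closure of $C_c^\infty(\Omega)^3$ in it. The operator
$$M(E,H)=(\cu H,\cu E),\qquad \operatorname{Dom}M=H_0(\cu,\Omega)\times H(\cu,\Omega),$$
is self-adjoint in $L^2(\Omega)^6$, since its two entries are adjoint to each other.

\begin{defn}
We call $\lambda=\omega^2$, $\omega>0$, an \emph{isolated Maxwell eigenvalue of multiplicity $m$} if $\omega$ is an isolated point of the spectrum of $M$ with an eigenspace of finite dimension $m$. Equivalently, $\lambda$ has this property for the operator associated with the form $\|\cu E\|_{L^2}^2$ on $H_0(\cu,\Omega)$.
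\end{defn}

We denote by $E^{(l)}$ a real orthonormal basis of the electric eigenspace. The fields $H^{(l)}=\omega^{-1}\cu E^{(l)}$ are orthonormal too. All these fields are smooth and divergence free in $\Omega$, and solve $-\Delta F=\lambda F$. Moreover $H^{(l)}$ is orthogonal to $\nabla H^1(\Omega)$, which is the weak form of $\nu\cdot H^{(l)}=0$.

A \emph{modulus of continuity} is a continuous, increasing, concave function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$. A domain is of class $C^\varpi$ if near each boundary point it is, up to a rotation, the epigraph of a function with modulus $C\varpi$. Lipschitz domains correspond to $\varpi(t)=O(t)$. Every other modulus satisfies
\begin{equation}\label{weak}
\varpi(t)/t\to\infty\quad\text{as }t\to0 .
\end{equation}
In a bounded Lipschitz domain the positive spectrum is discrete, see e.g.\ \cite{LPZ1}. We list the eigenvalues, with multiplicity, as $0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$.

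We shall use the following result from \cite{JK,Ve}.

\begin{thm}\label{jk}
Let $G\subset\R^3$ be a bounded Lipschitz domain with connected boundary, and let $v\in H^1(G)$ be harmonic. Suppose that the trace of $v$ is in $H^1(\partial G)$, or that its weak normal derivative is in $L^2(\partial G)$. Then the nontangential maximal function of $\nabla v$ is in $L^2(\partial G)$, and $\nabla v$ has nontangential limits almost everywhere. In the first case the tangential part of the limit is the tangential gradient of the trace. In the second case its normal component is the weak normal derivative.
\end{thm}

\begin{lem}\label{trace}
Let $\Omega$ be a bounded Lipschitz domain and let $M(E,H)=\omega(E,H)$ with $\omega>0$. Then $E$ and $H$ have nontangential limits almost everywhere on $\partial\Omega$. The limits belong to $L^2(\partial\Omega)^3$ and satisfy $\nu\times E=0$, $\nu\cdot H=0$. Moreover, if $\Omega$ is given by $x_3>g(x_1,x_2)$ near a boundary point, with $g$ Lipschitz, then $E(\cdot+te_3)\to E$ and $H(\cdot+te_3)\to H$ as $t\downarrow0$, in $L^2$ of a neighbourhood of that point in $\partial\Omega$.
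\end{lem}

\begin{proof}
Let $F$ be $E$ or $H$. Intersecting $\Omega$ with a coordinate cylinder around the point, we obtain a simply connected Lipschitz domain $G$ with connected boundary. Let $\chi$ be a smooth cut-off supported in the cylinder and equal to one near the point.

By \cite[Chapter I, Theorem 3.4]{GR} there is $w\in H^1(G)^3$ with $\cu w=\cu(\chi F)$. Adding the gradient of a Newtonian potential, we can also arrange that $\di w=\di(\chi F)$. Hence
$$\chi F=w+\nabla v\quad\text{in }G,\qquad v\in H^1(G)\text{ harmonic}.$$
If $F=E$, then $\nu\times\nabla v=-\nu\times w\in L^2(\partial G)^3$ in the weak sense, so the trace of $v$ is in $H^1(\partial G)$. If $F=H$, then $\partial_\nu v=-\nu\cdot w\in L^2(\partial G)$. Thus Theorem~\ref{jk} applies. The sum $F^*$ of the trace of $w$ and the nontangential limit of $\nabla v$ is square integrable and satisfies the required boundary condition. The vertical translates of $w$ converge in $L^2$ to its trace. Those of $\nabla v$ converge by dominated convergence.

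It remains to see that $F^*$ is the nontangential limit of $F$. For almost every $x\in\partial G$, the mean of $|w-w|_{\partial G}(x)|$ over $G\cap B(x,\rho)$ tends to zero with $\rho$, see \cite[Section 5.3]{EG}. Let $y\to x$ nontangentially, in the region where $\chi=1$, and put $\rho=\frac12\dist(y,\partial G)$. The mean value properties for the Helmholtz and Laplace equations give
$$\bigl(1+O(\rho^2)\bigr)F(y)=\frac1{|B(y,\rho)|}\int_{B(y,\rho)}w\,dx+\nabla v(y),$$
and the right-hand side tends to $F^*(x)$.
\end{proof}

\section{Transplantation to a fixed domain}\label{sectra}

Let $\Omega$ be a bounded open set and let $\zeta\in C^{0,1}(\overline\Omega,\R^3)$ have Lipschitz constant less than one. By Kirszbraun's theorem, $\Phi=I+\zeta$ extends to a bi-Lipschitz homeomorphism of $\R^3$, with $\det D\Phi>0$.

The covariant Piola transform $F\mapsto\hat F=D\Phi^T(F\circ\Phi)$ maps $H(\cu,\Phi(\Omega))$ onto $H(\cu,\Omega)$, and
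$$\cu\hat F=(\det D\Phi)\,D\Phi^{-1}\,(\cu F)\circ\Phi ,$$
see \cite{LPZ1}. This identity is local, so it needs no regularity of $\partial\Omega$. The transform preserves compact supports, hence also the spaces $H_0(\cu)$. Put
$$A=(\det D\Phi)\,D\Phi^{-1}D\Phi^{-T},$$
and let $A$ act on both components of a pair $(E,H)$. Then the operator $M$ of $\Phi(\Omega)$ is unitarily equivalent to the operator $A^{-1}M$ in $L^2(\Omega)^6$ with scalar product $\langle A\,\cdot,\cdot\rangle$.

For small $\|D\zeta\|_\infty$ we can write
\begin{equation}\label{V}
V:=A-I=\sum_{n\ge1}V_n,\qquad |V_n|\le(C|D\zeta|)^n,\qquad V_1=(\di\zeta)I-D\zeta-D\zeta^T ,
\end{equation}
where the symmetric matrix $V_n$ is a homogeneous polynomial of degree $n$ in $D\zeta$. In terms of the stress tensor
$$\T(E,H)=2E\otimes E+2H\otimes H-(|E|^2+|H|^2)I$$
we have
\begin{equation}\label{V1}
-V_1E\cdot E-V_1H\cdot H=\T(E,H):D\zeta .
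\end{equation}

\section{Analyticity and the Hadamard formula}\label{secmain}

The main theorem is the following. Its last part relies on Lemma~\ref{rellich}, which is proved after it.

\begin{thm}\label{main}
Let $\Omega\subset\R^3$ be a bounded open set and let $\lambda$ be an isolated Maxwell eigenvalue of multiplicity $m$. For $\zeta$ small in $C^{0,1}(\overline\Omega,\R^3)$, the Maxwell spectrum of $(I+\zeta)(\Omega)$ near $\lambda$ consists of $m$ eigenvalues $\lambda_1[\zeta],\dots,\lambda_m[\zeta]$, counted with multiplicity, and the following statements hold.
\begin{itemize}
\item[(i)] Let $f$ be real-analytic near $\lambda$. For small $\zeta$,
$$\sum_{j=1}^mf(\lambda_j[\zeta])=mf(\lambda)+\sum_{n\ge1}T_n(\zeta),$$
where $T_n$ is a continuous homogeneous polynomial of degree $n$, and
\begin{align}
T_1(\zeta)&=\lambda f'(\lambda)\sum_{l=1}^m\int_\Omega\T(E^{(l)},H^{(l)}):D\zeta\,dx,\label{vol}\\
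|T_n(\zeta)|&\le C^n\|D\zeta\|_\infty^{n-2}\sum_{l=1}^m\int_\Omega|D\zeta|^2\bigl(|E^{(l)}|^2+|H^{(l)}|^2\bigr)dx,\qquad n\ge2,\label{tame}
\end{align}
with $C$ independent of $n$ and $\zeta$.
\item[(ii)] The elementary symmetric functions $\Lambda_s[\zeta]$ of $\lambda_1[\zeta],\dots,\lambda_m[\zeta]$ are real-analytic near $\zeta=0$.
\item[(iii)] If $\Omega$ is a Lipschitz domain, then \eqref{had} holds for all $\zeta\in C^{0,1}(\overline\Omega,\R^3)$. The boundary values are nontangential limits, and the integrals converge absolutely.
\end{itemize}
\end{thm}

\begin{proof}
Let $\omega=\sqrt\lambda$ and $g(z)=f(z^2)$. Let $P$ be the orthogonal projection onto $\ker(M-\omega)$, which has the orthonormal basis $2^{-1/2}(E^{(l)},H^{(l)})$. On and inside a small circle $\Gamma$ centred at $\omega$,
$$R(z):=(M-z)^{-1}=\frac{P}{\omega-z}+S(z),$$
with $S$ holomorphic. Note that $R'=R^2$ and $S'=S^2$. For $z\in\Gamma$ and small $\|V\|$,
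$$(A^{-1}M-z)^{-1}=(M-zA)^{-1}A=\sum_{r\ge0}R(zVR)^r(I+V).$$
The Riesz projection of $A^{-1}M$ associated with $\Gamma$ is therefore close to $P$ in norm, and has rank $m$. This gives the $m$ eigenvalues, and
$$\sum_jf(\lambda_j[\zeta])=-\frac1{2\pi i}\tr\oint_\Gamma g(z)(A^{-1}M-z)^{-1}dz .$$

The part of the resolvent of degree $r\ge1$ in $V$ is $W_r(R)=R(zVR)^r+R(zVR)^{r-1}V$. We may subtract $W_r(S)$ from it, because $W_r(S)$ is holomorphic inside $\Gamma$. The difference has rank at most $2(r+1)m$, so the series of differences converges in trace norm. By cyclicity of the trace,
$$\tr\bigl(W_r(R)-W_r(S)\bigr)=\frac1r\,\frac d{dz}\tr\bigl((zVR)^r-(zVS)^r\bigr).$$
Integrating by parts on $\Gamma$, we obtain
\begin{equation}\label{series}
\sum_jf(\lambda_j[\zeta])=mf(\lambda)+\sum_{r\ge1}\frac1{2\pi i\,r}\oint_\Gamma g'(z)z^r\tr\bigl((VR)^r-(VS)^r\bigr)dz .
\end{equation}
We insert \eqref{V} and let $T_n$ be the sum of the terms of degree $n$ in $\zeta$. Write $\delta=\|D\zeta\|_\infty$, and let $b^2$ be the sum of integrals in \eqref{tame}.

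The term $r=1$ of \eqref{series} equals
$$-\omega g'(\omega)\tr(VP)=-\lambda f'(\lambda)\sum_l\int_\Omega\bigl(VE^{(l)}\cdot E^{(l)}+VH^{(l)}\cdot H^{(l)}\bigr)dx .$$
By \eqref{V1} this gives \eqref{vol}. By \eqref{V}, it contributes at most $C^n\delta^{n-2}b^2$ to $|T_n|$ for $n\ge2$.

For $r\ge2$, substitute $R=P/(\omega-z)+S$. Every product which survives the subtraction contains a factor $P$. By cyclicity and $P=P^2$, its trace is
$$(\omega-z)^{-1}\tr\bigl(PV_{n_1}X_1V_{n_2}\cdots X_{r-1}V_{n_r}P\bigr),\qquad X_i\in\{P/(\omega-z),\,S\}.$$
The Hilbert--Schmidt norms of $PV_k$ and $V_kP$ are at most $C^k\delta^{k-1}b$. We use this for the two outer factors and the operator norm for the others. The trace is then at most $C^n\delta^{n-2}b^2$ in modulus, where $n=n_1+\dots+n_r$. There are at most $4^n$ products of degree $n$, so (i) follows.

By Newton's identities, (i) implies (ii). The choice $f(x)=(x-\lambda)^2$ shows that $\lambda_j[\zeta]-\lambda=O(\delta)$, and hence $d\Lambda_s=\binom{m-1}{s-1}\lambda^{s-1}d\Lambda_1$. Now (iii) follows from \eqref{vol} with $f(x)=x$ and Lemma~\ref{rellich}.
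\end{proof}

\begin{lem}\label{rellich}
Let $\Omega$ and the real fields $E,H$ be as in Lemma~\ref{trace}. For every Lipschitz field $\zeta$,
\begin{equation}\label{rel}
\int_\Omega\T(E,H):D\zeta\,dx=\int_{\partial\Omega}(|E|^2-|H|^2)\,\zeta\cdot\nu\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Since $E$ and $H$ are divergence free,
$$\di\T=2\cu E\times E+2\cu H\times H=2\omega(H\times E+E\times H)=0 .$$
So both sides of \eqref{rel} vanish if $\zeta$ has compact support in $\Omega$. By a partition of unity, we may assume that $\zeta$ is supported in one of the neighbourhoods of Lemma~\ref{trace}. For small $t>0$, the divergence theorem gives
$$\int_{\{x_3>g+t\}}\T:D\zeta\,dx=\int_{\partial\Omega}\T(x+te_3)\nu(x)\cdot\zeta(x+te_3)\,d\sigma(x).$$
Let $t\downarrow0$. The left-hand side converges because $\T\in L^1(\Omega)$. By Lemma~\ref{trace}, the right-hand side tends to $\int_{\partial\Omega}\T\nu\cdot\zeta\,d\sigma$. On $\partial\Omega$ the field $E$ is normal and $H$ is tangential, so $\T\nu=(|E|^2-|H|^2)\nu$.
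\end{proof}

\begin{rem}
To obtain the formula at a diffeomorphism $\tilde\Phi$ in the direction $\Psi$, as it is written in \cite{LZ}, apply Theorem~\ref{main} to $\tilde\Phi(\Omega)$ with $\zeta=\Psi\circ\tilde\Phi^{-1}$. This works for every bi-Lipschitz $\tilde\Phi$ whose image is a Lipschitz domain.

The other formulas of \cite{LZ} extend to Lipschitz domains as well. Polarizing \eqref{rel} turns the bifurcation matrix of \cite{LPZ2}, which consists of volume integrals, into the Rellich--Nagy matrix with entries $\lambda\int_{\partial\Omega}(E^{(i)}\cdot E^{(j)}-H^{(i)}\cdot H^{(j)})\,\zeta\cdot\nu\,d\sigma$. The choice $\zeta(x)=x$ gives the Rellich--Pohozaev identity $\int_{\partial\Omega}(|H|^2-|E|^2)\,x\cdot\nu\,d\sigma=2\|E\|_{L^2(\Omega)}^2$.
\end{rem}

\section{Failure of the formula beyond Lipschitz cavities}\label{secsharp}

\begin{thm}\label{sharp}
Consider either of the following classes:
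\begin{itemize}
\item[(i)] bounded domains of class $C^\varpi$ with boundary of finite area, where $\varpi$ is any modulus satisfying \eqref{weak};
\item[(ii)] images of a ball under bi-Lipschitz homeomorphisms of $\R^3$.
\end{itemize}
The class contains a domain whose lowest Maxwell eigenvalue is isolated and simple, and satisfies
\begin{equation}\label{nomeas}
\sup\bigl\{|d\Lambda_1[\zeta]|:\ \zeta\in C_c^\infty(\R^3)^3,\ |\zeta|\le1\bigr\}=\infty .
\end{equation}
In particular, $d\Lambda_1$ is not given by an integrable density on the boundary.
\end{thm}

Both examples are cylinders, and we need two lemmas. Let $D\subset\R^2$ be a bounded domain, with first Dirichlet eigenvalues $\mu_1<\mu_2$ and first eigenfunction $u>0$. We call a point of $\partial D$ \emph{flat} if $D$ coincides with a half-plane near it, and we write $\partial_fD$ for the set of flat points. The function $u$ is smooth up to $\partial_fD$.

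\begin{lem}\label{cyl}
Let $\Omega=D\times(0,a)$ with $(\pi/a)^2\ge\mu_2$. Then $\mu_1$ is the lowest Maxwell eigenvalue of $\Omega$, and it is isolated and simple. If $\int_{\partial_fD}|\nabla u|^2ds=\infty$, then \eqref{nomeas} holds.
\end{lem}

\begin{proof}
For Lipschitz $D$ the spectrum of $\Omega$ is described in \cite{CD}; here we argue directly. Normalize $u$ so that $E_0=ue_3$ has norm one in $L^2(\Omega)^3$. Then $E_0\in H_0(\cu,\Omega)$ and $\cu\cu E_0=\mu_1E_0$.

Given $E\in C_c^\infty(\Omega)^3$, let $v(x_1,x_2)$ be the mean of $E_3$ with respect to $x_3$, and let $\phi=\int_0^{x_3}(E_3-v)$. Then $\phi\in H^1_0(\Omega)$ and $E-\nabla\phi=(W,v)$, where the planar field $W$ vanishes for $x_3=0,a$. Therefore, with norms in $L^2(\Omega)$,
\begin{align*}
\|\cu E\|^2&\ge\|\partial_3W-\nabla v\|^2=\|\partial_3W\|^2+\|\nabla v\|^2\\
&\ge\mu_2\dist\bigl(E,\nabla H_0^1(\Omega)\bigr)^2-(\mu_2-\mu_1)\langle E,E_0\rangle^2 .
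\end{align*}
By density the resulting inequality holds in $H_0(\cu,\Omega)$. The kernel of the form contains $\nabla H^1_0(\Omega)$. Hence $\|\cu E\|^2\ge\mu_2\|E\|^2$ whenever $E$ is orthogonal to this kernel and to $E_0$, which proves the first assertion.

Let $K\subset\partial_fD$ be compact. Since $\nu$ is locally constant on $\partial_fD$, we can take $\zeta=\chi\nu$, where $0\le\chi\le1$ is smooth, equals one on $K\times[a/3,2a/3]$, and is supported near that set. By \eqref{vol} and the divergence theorem,
$$-d\Lambda_1[\zeta]=\int_{\partial\Omega}|\nabla u|^2\chi\,d\sigma\ge\frac a3\int_K|\nabla u|^2ds .$$
Letting $K$ exhaust $\partial_fD$ gives \eqref{nomeas}.
\end{proof}

\begin{lem}\label{sector}
Let $0<\eta\le\pi/4$ and, in polar coordinates, $\Sigma=\{0<\rho<R,\ |\theta|<\pi-\eta\}$. Let $w$ be harmonic in $\Sigma$ and continuous in $\overline\Sigma$, equal to $R(\cos\theta)_+$ on the arc and to zero on the two sides. Then the integral of $|\nabla w|^2$ over each side is at least $c_0R/\eta$, where $c_0>0$ is an absolute constant.
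\end{lem}

\begin{proof}
Put $\beta=\pi/(2\pi-2\eta)\in(\frac12,\frac23]$ and $\varphi=\beta\theta+\pi/2\in(0,\pi)$. Then
$$w=R\sum_{n\ge1}b_n(\rho/R)^{n\beta}\sin n\varphi ,$$
and $b_1$ is bounded below by a positive absolute constant. The boundary datum is nonnegative and $|\sin n\varphi|\le n\sin\varphi$, so $|b_n|\le nb_1$. Since $\sum_{n\ge2}n^216^{1-n}<\frac12$, we get
$$w\ge\tfrac12b_1R(\rho/R)^\beta\sin\varphi\qquad\text{for }\rho\le R/256 .$$
Thus $|\nabla w|\ge c(\rho/R)^{\beta-1}$ on that part of each side. The integral is at least $cR/(2\beta-1)$, and $2\beta-1\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We construct bounded domains $D$ containing $D_0=(-1,2)\times(0,1)$ with $\int_{\partial_fD}|\nabla u|^2ds=\infty$. Call a function on such a domain \emph{admissible} if it is nonnegative, superharmonic, and at least $x_2$ on $[0,1]\times(0,\frac12)$. A multiple of $u$ is admissible, by Hopf's lemma applied to the Green potential of $\mu_1u$ in $D_0$. We normalize $u$ in this way.

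(i) For $k\ge1$, divide $[2^{-k},2^{1-k}]$ into $N_k\ge2$ intervals of equal length $r_k$, and let $Z_k$ be the set of their endpoints. By \eqref{weak} we can take $r_k$ so small that $2^kt\le\varpi(t)$ for $t\le r_k$. Define
$$g_k(x)=-\min\{2^k\dist(x,Z_k),\,r_k\}\quad\text{on }[2^{-k},2^{1-k}],$$
and $g_k=0$ elsewhere. Each $g_k$ has modulus $\varpi$, and hence so does $g=\inf_kg_k$. The total variation of $g$ is at most $2$. Let
$$D=\{-1<x_1<2,\ g(x_1)<x_2<1\}.$$
Then $D\times(0,a)$ has boundary of finite area and is of class $C^\varpi$. Along the two rough edges, one uses the graph directions $e_2\pm e_3$.

Consider one of the $N_k-1$ inner points of $Z_k\times\{0\}$. Within distance $R=r_k/2$ of it, $D$ is a sector as in Lemma~\ref{sector}, with $\eta=\arctan2^{-k}$. By the minimum principle $u\ge w$ in the sector, so $|\nabla u|\ge|\nabla w|$ on its sides. These sectors contribute at least
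$$(N_k-1)\,c_0\,2^kr_k/2\ge c_0/4$$
to $\int_{\partial_fD}|\nabla u|^2ds$. The sum over $k$ diverges.

(ii) Now we keep the angle fixed, $\eta=\min\{c_0/10,\pi/4\}$, and iterate. Let $\gamma$ be an odd, increasing, piecewise linear homeomorphism of $[-\pi,\pi]$ with $\gamma(\pi/2)=\pi-\eta$ and $\gamma'=1$ near $\pi/2$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to one on $[0,\frac32]$ and to zero on $[2,\infty)$. In polar coordinates, set
$$G_R(\rho,\theta)=\bigl(\rho,\ \theta+\chi(\rho/R)(\gamma(\theta)-\theta)\bigr).$$
This map is bi-Lipschitz with a constant $L$ independent of $R$, and it is the identity for $\rho\ge2R$. It takes the half-plane $\{|\theta|<\pi/2\}$ to a larger set, which is the sector $\{|\theta|<\pi-\eta\}$ for $\rho<3R/2$. It is a rotation near each point with $\theta=\pm\pi/2$ and $0<\rho<R$.

We define bi-Lipschitz maps $\Phi_k$ of $\R^2$, increasing domains $D_k=\Phi_k(D_0)$, and finite families of disjoint compact \emph{marked} segments $J\subset\partial_fD_k$, with numbers $\kappa_J,s_J>0$, such that:
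\begin{itemize}
\item[(a)] $\Phi_k^{-1}$ is an isometry near each marked segment;
\item[(b)] every admissible function on $D_k$ is at least $\kappa_J\dist(\cdot,J)$ on the inner rectangle with base $J$ and height $s_J$;
\item[(c)] $\sum_J\kappa_J^2|J|\ge1$.
\end{itemize}
We start with $\Phi_0=I$, $J=[0,1]\times\{0\}$, $\kappa_J=1$ and $s_J=\frac12$.

Given step $k$, place on each marked segment $n_J$ disjoint closed discs of radius $2R_J$, with diameters in $J$, where $n_JR_J=|J|/5$. Take $R_J<\min\{s_J,2^{-k}\}$ so small that all the discs are disjoint, that each meets $D_k$ in a half-disc, and that $\Phi_k^{-1}$ is an isometry near each of them. For $k\ge1$, we also require them to lie inside the discs of the previous step and to avoid the sides reserved at that step, as defined below.

Let $\Phi_{k+1}$ be $\Phi_k$ followed by a copy of $G_{R_J}$ in each disc, with $\theta$ measured from the inner normal. This creates one sector of radius $R_J$ in each disc. By (b) and the minimum principle, every admissible function on $D_{k+1}$ is at least $\kappa_Jw$ in that sector. We \emph{reserve} one open side of the sector. On the other side we use Lemma~\ref{sector} and a lower Riemann sum for $|\nabla w|^2$. This gives finitely many new marked segments $J'$ which satisfy (a), (b) and
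$$\sum\kappa_{J'}^2|J'|\ge c_0\kappa_J^2R_J/(2\eta).$$
Summing over all the discs gives (c) at step $k+1$, because $c_0/(10\eta)\ge1$.

By (a), the differential of $\Phi_{k+1}$ is almost everywhere either that of $\Phi_k$, or that of some $G_R$ up to isometries. So all the maps $\Phi_k$ are $L$-bi-Lipschitz. They converge uniformly to an $L$-bi-Lipschitz homeomorphism $\Phi$, and we put $D=\Phi(D_0)$.

A point $y\in D_k$ lies outside all discs of sufficiently late steps, since their centres are outside $D_k$ and their radii tend to zero. Thus $\Phi_j^{-1}(y)\in D_0$ is eventually constant, and $D_k\subset D$. Also, $D$ coincides with $D_k$ outside the discs placed on $\partial D_k$. Hence all reserved sides lie in $\partial_fD$, and they are pairwise disjoint. By Lemma~\ref{sector}, those of a single step contribute at least
$$\sum_Jn_J\,c_0\kappa_J^2R_J/\eta\ge c_0/(5\eta)$$
to $\int_{\partial_fD}|\nabla u|^2ds$, which is therefore infinite. Finally, $D\times(0,a)$ is the image of a box, and hence of a ball, under a bi-Lipschitz homeomorphism of $\R^3$.
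\end{proof}

\section{Minimality of the ball for symmetric functions of the eigenvalues}\label{secball}

Let $\psi_n(z)=\sqrt{\pi z/2}\,J_{n+1/2}(z)$, and let $\cH_n$ be the space of real spherical harmonics of degree $n$. From now on $\omega$ is the first positive zero of $\psi_1'$, and $\lambda=\omega^2$. By \cite[Appendix]{LZ},
$$\lambda=\lambda_1(B)=\lambda_2(B)=\lambda_3(B)<\lambda_4(B).$$
The electric eigenfields are $\cu\cu(\psi_1(\omega r)Y(\theta)\theta)$ with $Y\in\cH_1$, where $x=r\theta$. They are smooth on $\overline B$ and have radial component $2\psi_1(\omega r)Y/r^2$.

Put $d_n=\omega\psi_n'(\omega)/\psi_n(\omega)$ and $\tau=(\lambda+4)/(\lambda-2)$. For $\ell\ge2$ define
\begin{equation}\label{cl}
c_\ell=\lambda d_\ell+2\lambda-8-\frac{(\ell+2)(\lambda-2\ell-2)^2}{(2\ell+1)d_{\ell+1}}-
\begin{cases}
\dfrac{(\ell-1)(\lambda+2\ell)^2}{(2\ell+1)d_{\ell-1}},&\ell\ge3,\\[3mm]
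\dfrac{(3\lambda-2)\tau^2-4\lambda\tau}{10},&\ell=2,
\end{cases}
\end{equation}
and set
$$p_*=-\frac{5c_2}{(\lambda-2)\tau^2}.$$
Lemma~\ref{num} shows that these numbers are well defined and that $p_*<-7/2$. For $p\in\R$ let
$$\cM_p(\Omega)=\Bigl(\frac13\sum_{j=1}^3\lambda_j(\Omega)^p\Bigr)^{1/p},$$
where $\cM_0$ is the geometric mean.

\begin{thm}\label{ball}
The following statements hold.
\begin{itemize}
\item[(i)] Let $p>p_*$. There are $\delta,c,C>0$ such that, if $\|h\|_{W^{1,\infty}(\Sp)}\le\delta$, $|\Omega_h|=|B|$ and $\Omega_h$ has barycentre zero, then
$$c\|h\|^2_{H^{1/2}(\Sp)}\le\cM_p(\Omega_h)-\cM_p(B)\le C\|h\|^2_{H^{1/2}(\Sp)} .$$
\item[(ii)] If $p<p_*$, then $B$ is neither a local minimizer nor a local maximizer of $|\Omega|^{2/3}\cM_p(\Omega)$, even with respect to smooth perturbations.
\item[(iii)] Let $p\in\R$ and let $\varpi$ satisfy \eqref{weak}. There are Lipschitz functions $h$ of arbitrarily small $C^\varpi$ norm with $|\Omega_h|<|B|$ and $\cM_p(\Omega_h)<\cM_p(B)$.
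\end{itemize}
\end{thm}

\begin{proof}
Let $f_p(x)=(x^p-1)/p$, with $f_0=\log$, and
$$\cJ_p(h)=\sum_{j=1}^3f_p\bigl(\lambda_j(\Omega_h)/\lambda\bigr)+2\log\frac{|\Omega_h|}{|B|}=3f_p\bigl(\cM_p(\Omega_h)/\lambda\bigr)+2\log\frac{|\Omega_h|}{|B|}.$$
Extend $h$ to a function $\tilde h$ on $B$ by the standard linear extension operator which, in local charts, mollifies $h$ at a scale equal to the distance from the boundary. This operator is bounded from $W^{1,\infty}(\Sp)$ to $W^{1,\infty}(B)$ and from $H^{1/2}(\Sp)$ to $H^1(B)$. With $\zeta(x)=\tilde h(x)x$ we have $(I+\zeta)(B)=\Omega_h$ for small $h$.

The three eigenvalues near $\lambda$ are the first three of $\Omega_h$. Indeed, $zR(z)$ is bounded for $0<z\le\omega-\epsilon$, so $M-zA$ remains invertible for these $z$.

The eigenfields of $B$ are bounded, and $|\Omega_h|=\frac13\int_{\Sp}(1+h)^3$. Hence Theorem~\ref{main} gives an expansion $\cJ_p=\sum_{n\ge1}\cJ_p^{(n)}$ into homogeneous polynomials, with
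\begin{equation}\label{tameball}
|\cJ_p^{(n)}(h)|\le C^n\|h\|_{W^{1,\infty}}^{n-2}\|h\|_{H^{1/2}}^2,\qquad n\ge2 .
\end{equation}
The density in \eqref{had} is constant on $\Sp$ by rotation invariance, so $\cJ_p^{(1)}$ is a multiple of $\int h$. It vanishes on constants by scaling, and therefore $\cJ_p^{(1)}=0$.

By \eqref{tameball}, $Q_p:=\cJ_p^{(2)}$ extends to a bounded quadratic form on $H^{1/2}(\Sp)$. It is rotation invariant. By Schur's lemma the spaces $\cH_\ell$ are mutually $Q_p$-orthogonal, and on each of them $Q_p$ is a multiple of $\|h\|_{L^2}^2$. Lemma~\ref{second} below gives
\begin{equation}\label{Q}
Q_p(h)=\frac{3\|h\|_{L^2}^2}{4\pi}\cdot
\begin{cases}(p-p_*)\tau^2/5,&h\in\cH_2,\\ c_\ell/(\lambda-2),&h\in\cH_\ell,\ \ell\ge3,\end{cases}
\end{equation}
and Lemma~\ref{num} gives $c_\ell\ge\ell/12$ for $\ell\ge3$.

(i) The constraints read $\int(1+h)^3=4\pi$ and $\int(1+h)^4\theta=0$. They imply that the components of $h$ in $\cH_0\oplus\cH_1$ are $O(\|h\|_{L^2}^2)=O(\delta\|h\|_{L^2})$. So, for small $\delta$, \eqref{Q} shows that $Q_p(h)$ lies between two positive multiples of $\|h\|^2_{H^{1/2}}$. By \eqref{tameball} the same is true of $\cJ_p(h)=3f_p(\cM_p(\Omega_h)/\lambda)$, and (i) follows.

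(ii) If $h\in\cH_\ell$ with $\ell\ge2$, then $\cM_p(\Omega_{th})=\lambda+O(t^2)$. Hence
$$3\log\frac{|\Omega_{th}|^{2/3}\cM_p(\Omega_{th})}{|B|^{2/3}\lambda}=t^2Q_p(h)+O(t^3).$$
For $p<p_*$ and $h\ne0$, the coefficient is negative if $\ell=2$ and positive if $\ell=3$.

(iii) Let $\vartheta$ be the angle from $e_3$, and let $\eta,\epsilon>0$ be small. Take $h=-(\epsilon-\vartheta/\eta)_+$. Then $\Omega_h=B\setminus K$, where $K$ is the spike $\{r<1,\ \vartheta\le\eta(r-1+\epsilon)\}$. The $C^\varpi$ norm of $h$ is $O(\epsilon+\epsilon/\varpi(\eta\epsilon))$, which tends to zero with $\epsilon$ for fixed $\eta$. The constants below do not depend on $\eta$ or $\epsilon$.

Let $\Theta:B\to B$ preserve $r$ and the azimuth, and replace $\vartheta$ by
$$\min\bigl\{\vartheta,\ 2\bigl(\vartheta-\eta(r-1+\epsilon)_+\bigr)_+\bigr\}.$$
This map is Lipschitz with an absolute constant. It collapses $K$ onto the axis and is the identity outside a set of measure $O(\eta^2\epsilon^3)$.

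Let $E$ be a first eigenfield of $B$ of norm one, and let $E'=D\Theta^T(E\circ\Theta)$. Then $\cu E'=\operatorname{adj}(D\Theta)(\cu E)\circ\Theta$, and $E'\in H_0(\cu,B)$ because $\Theta$ preserves $r$. The fields $E'$ and $\cu E'$ are uniformly bounded, and they agree with $E$ and $\cu E$ outside the small set above. On $K$ we have
$$E'=\nabla v,\qquad v(r)=-\int_r^1E(se_3)\cdot e_3\,ds .$$
Fix a radial cut-off $\chi$ which vanishes near the origin and equals one for $r\ge\frac12$. Then $\tilde E=E'-\nabla(\chi v)$ vanishes on $K$. Since $\Omega_h$ is Lipschitz, $\tilde E\in H_0(\cu,\Omega_h)$.

The boundary of $\Omega_h$ is connected, so the kernel of the curl in $H_0(\cu,\Omega_h)$ is $\nabla H^1_0(\Omega_h)$. The projection of $\tilde E$ onto the orthogonal complement of this kernel depends linearly on $E$. It has the form $E'-\nabla\phi$, where $\phi\in H^1_0(B)$ and $\phi=v$ on $K$. Since $E\perp\nabla H_0^1(B)$,
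\begin{gather*}
\|E'-\nabla\phi\|^2=\|E'\|^2-2\langle E'-E,\nabla\phi\rangle+\|\nabla\phi\|^2\ge1-C\eta^2\epsilon^3+\tfrac12\|\nabla\phi\|^2,\\
\|\cu(E'-\nabla\phi)\|^2\le\lambda+C\eta^2\epsilon^3 .
\end{gather*}
For the eigenfield with $Y$ proportional to $\theta_3$, we have $|v|\ge c(1-r)$ on $K$. For this field, Sobolev's inequality gives $\|\nabla\phi\|^2\ge c\|v\|^2_{L^6(K)}\ge c\eta^{2/3}\epsilon^3$. By the min-max principle,
$$\lambda_2(\Omega_h)\le\lambda_3(\Omega_h)\le\lambda+C\eta^2\epsilon^3,\qquad\lambda_1(\Omega_h)\le\lambda+C\eta^2\epsilon^3-c\eta^{2/3}\epsilon^3 .$$
The power mean is increasing in each variable and has gradient $(\frac13,\frac13,\frac13)$ at $(\lambda,\lambda,\lambda)$. It now suffices to fix $\eta$ small and let $\epsilon\to0$.
\end{proof}

\begin{cor}
Let $\Omega=(I+\zeta)(B)$ with $\|\zeta\|_{C^{0,1}}$ sufficiently small, and suppose that $\Omega$ is not a ball.
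\begin{itemize}
\item[(i)] Each elementary symmetric function of $\lambda_1(\Omega),\lambda_2(\Omega),\lambda_3(\Omega)$ is strictly larger than for the ball of the same volume, and than for the ball of the same perimeter.
\item[(ii)] If $\lambda_1(\Omega)$ is triple, then $\sum_{l=1}^3(|E^{(l)}|^2-|H^{(l)}|^2)$ is not almost everywhere constant on $\partial\Omega$.
\end{itemize}
\end{cor}

\begin{proof}
After a small translation and dilation, $\Omega$ has the volume and barycentre of $B$. The map $\theta\mapsto(\theta+\zeta(\theta))/|\theta+\zeta(\theta)|$ is close to the identity of $\Sp$ in the Lipschitz norm. Hence $\Omega=\Omega_h$ with $h\ne0$ as in Theorem~\ref{ball}(i).

By the inequality of arithmetic and geometric means, the $s$-th symmetric function is at least $\binom3s\cM_0(\Omega)^s>\binom3s\lambda^s$. By the isoperimetric inequality the ball of the same perimeter is no smaller than $B$, so its eigenvalues are no larger. This proves (i).

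If the sum in (ii) were constant, Theorem~\ref{main}(iii) would make the differential of $\log(\lambda_1\lambda_2\lambda_3|\Omega|^2)$ at $\Omega$ a multiple of that of the volume. The multiple is zero by scale invariance. However, \eqref{tameball} and \eqref{Q} give
$$\frac d{dt}\Big|_{t=1}\cJ_0(th)=2Q_0(h)+O\bigl(\delta\|h\|^2_{H^{1/2}}\bigr)>0,$$
a contradiction.
\end{proof}

\begin{lem}\label{second}
Formula \eqref{Q} holds.
\end{lem}

\begin{proof}
It suffices to consider one nonzero $h\in\cH_\ell$, and we take it zonal about $e_3$. For each $Y=\sqrt{3/4\pi}\,\theta_j$, $j=1,2,3$, we construct an approximate eigenfield of $\Omega_{th}$ with eigenvalue
$$k^2=\lambda\exp(s_1t+s_2t^2).$$
In this proof $\nabla$, $\Delta$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\Sp$, and $J$ is the rotation $\theta\times{}$ of tangent vectors.

\smallskip
\emph{Step 1: the boundary condition.} For a finite sum $a=\sum_{n\ge1}a^{(n)}$ with $a^{(n)}\in\cH_n$, put
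$$a^k(r,\theta)=\sum_n\frac{\psi_n(kr)}{\psi_n(k)}a^{(n)}(\theta),\qquad \cD a=\sum_nd_na^{(n)} .$$
Thus $\partial_r^2a^k=(-r^{-2}\Delta-k^2)a^k$. For two such sums $a,b$, the field
$$E=\cu\cu(a^k\theta)-\cu(b^k\theta)=\nabla_{\R^3}(\partial_ra^k)+k^2a^k\theta+r^{-1}J\nabla b^k$$
is a smooth solution of $\cu\cu E=k^2E$ in $\R^3$. Let $\varrho=1+th$. The tangential trace of $E$ on $\partial\Omega_{th}$, pulled back to $\Sp$ as a one-form, is
$$\cB=\nabla\bigl[(\partial_ra^k)(\varrho(\theta),\theta)\bigr]+k^2a^k(\varrho,\theta)\nabla\varrho+(J\nabla b^k)(\varrho,\theta).$$
We take $a=Y+ta_1+t^2a_2$ and $b=tb_1+t^2b_2$, with $a_1,a_2\perp\cH_1$, and we seek $\cB=O(t^3)$.

As a function of $s=\log k^2$, the quantity $D=k\psi_1'(k)/\psi_1(k)$ solves $2D_s=D-D^2+2-k^2$. It vanishes at $k=\omega$. So $D=tD_1+t^2D_2+O(t^3)$, where
\begin{equation}\label{D}
2D_1=-(\lambda-2)s_1,\qquad 2D_2=-(\lambda-2)s_2-\tfrac14(3\lambda-2)s_1^2 .
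\end{equation}
For $u(r)=\psi_1(kr)/\psi_1(k)$, the equation $u''=(2r^{-2}-k^2)u$ gives
$$u(\varrho)=1+O(t^2),\qquad u'(\varrho)=D+th(2-k^2)-2t^2h^2+O(t^3).$$
Using $Y\nabla h=\nabla(hY)-h\nabla Y$, we find $\cB=t\cB_1+t^2\cB_2+O(t^3)$ in $C^1(\Sp)$, with
\begin{align*}
\cB_1&=\nabla\bigl[D_1Y+2hY+\cD a_1\bigr]-\lambda h\nabla Y+J\nabla b_1,\\
\cB_2&=\nabla\bigl[D_2Y-\lambda s_1hY-2h^2Y-h(\Delta+\lambda)a_1+s_1\dot\cD a_1+\cD a_2\bigr]\\
&\qquad+\lambda(s_1Y+a_1)\nabla h+hJ\nabla\cD b_1+J\nabla b_2 .
\end{align*}
Here $\dot\cD$ acts on $\cH_n$ as the $s$-derivative of $k\psi_n'(k)/\psi_n(k)$ at $k=\omega$. In particular, $\dot\cD a_1\perp\cH_1$.

\smallskip
\emph{Step 2: first order.} Write $hY=g_++g_-$ with $g_\pm\in\cH_{\ell\pm1}$. Set
$$N_+=(\ell+1)(\ell+2),\qquad N_-=\ell(\ell-1),\qquad\kappa_+=\frac1{\ell+1},\qquad\kappa_-=-\frac1\ell .$$
We claim that
\begin{equation}\label{hodge}
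\nabla h\cdot\nabla Y=\sum_\pm(2-N_\pm\kappa_\pm)g_\pm,\qquad h\nabla Y=\nabla(\kappa_+g_++\kappa_-g_-)+J\nabla q,\quad q\in\cH_\ell .
\end{equation}
The first identity follows from $2\nabla h\cdot\nabla Y=\Delta(hY)+(\ell(\ell+1)+2)hY$. The second is the Hodge decomposition, whose gradient part is found by taking the divergence. Taking the curl gives $\Delta q=\pm J\nabla Y\cdot\nabla h$, which lies in $\cH_\ell$ because $J\nabla Y$ generates rotations.

Let $\mu=\langle hY,Y\rangle$. If $\ell\ge3$, then $\mu=0$. If $\ell=2$, then $g_-=\mu Y$, by parity in $\theta_1$ and $\theta_2$. Let $\sum'$ denote the sum over $\pm$ with the minus term omitted when $\ell=2$. Then $\cB_1=0$ for
$$a_1=\sum\nolimits'\frac{\lambda\kappa_\pm-2}{d_{\ell\pm1}}\,g_\pm,\qquad b_1=\lambda q,\qquad s_1=\tau\mu .$$

\smallskip
\emph{Step 3: second order.} Since $d_n\ne0$ for $n\ge2$, we can choose finite sums $a_2,b_2$ which cancel all of $\cB_2$ except its component in $\nabla\cH_1$. By parity in $\theta_1$ and $\theta_2$, this component is a multiple of $\nabla Y$. We have
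\begin{align*}
\langle\cB_2,\nabla Y\rangle&=2D_2-2\lambda s_1\mu-4\|hY\|^2-2\langle(\Delta+\lambda)a_1,hY\rangle\\
&\qquad+\lambda\langle s_1Y+a_1,\nabla h\cdot\nabla Y\rangle+\lambda d_\ell\|\nabla q\|^2 .
\end{align*}
By \eqref{hodge}, $\langle Y,\nabla h\cdot\nabla Y\rangle=3\mu$, and the terms containing $a_1$ add up to $\sum'N_\pm(2-\lambda\kappa_\pm)\langle a_1,g_\pm\rangle$. In view of \eqref{D}, we obtain $\cB_2=0$ by choosing
\begin{equation}\label{s2}
(\lambda-2)s_2=\lambda d_\ell\|\nabla q\|^2-4\|hY\|^2-\sum\nolimits'\frac{N_\pm(\lambda\kappa_\pm-2)^2}{d_{\ell\pm1}}\|g_\pm\|^2+\Bigl(\lambda\tau-\frac{3\lambda-2}4\tau^2\Bigr)\mu^2 .
\end{equation}

\smallskip
\emph{Step 4: passage to true eigenvalues.} Let $\chi(r)$ be a cut-off which vanishes near zero and equals one for $r\ge\frac12$. The field $E-\chi(r)r^{-1}\cB(\theta)$ has zero tangential trace on $\partial\Omega_{th}$. Together with $H=k^{-1}\cu E$, it forms a pair $U$ in the domain of the operator $M$ of $\Omega_{th}$. The $L^2$ norm of $U$ is bounded below, and $(M-k)U=O(t^3)$ in $L^2$.

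The reflections in $x_1$ and $x_2$, acting on $H$ with an extra sign, commute with $M$. The three choices of $Y$ give pairs in three different parity classes. We apply the spectral theorem in each class. It follows that the three values of $k^2$ are, in some order, $\lambda_1(\Omega_{th}),\lambda_2(\Omega_{th}),\lambda_3(\Omega_{th})$ up to $O(t^3)$. Normalize $h$ by $\|h\|^2=4\pi/3$, so that $|\Omega_{th}|/|B|=1+t^2+O(t^3)$. Then
\begin{equation}\label{Qs}
Q_p(h)=2+\sum_Y\Bigl(s_2+\frac p2s_1^2\Bigr).
\end{equation}

\smallskip
\emph{Step 5: summation over $Y$.} We have $\sum_Y\|hY\|^2=1$ and $\sum_Y\|h\nabla Y\|^2=2$. Regard $h$ as a homogeneous harmonic polynomial. The component of $\theta_jh$ in $\cH_{\ell-1}$ is $\partial_jh/(2\ell+1)$, and $\sum_j\|\partial_jh\|^2=\ell(2\ell+1)\|h\|^2$. Hence
$$\sum_Y\|g_-\|^2=\frac\ell{2\ell+1},\qquad\sum_Y\|g_+\|^2=\frac{\ell+1}{2\ell+1},$$
and by \eqref{hodge}
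$$\sum_Y\|\nabla q\|^2=2-\frac{\ell+2}{2\ell+1}-\frac{\ell-1}{2\ell+1}=1 .$$
For $\ell=2$ we also have $\sum_Y\mu^2=2/5$. Inserting these values into \eqref{s2} and \eqref{Qs} gives $Q_p(h)=c_\ell/(\lambda-2)$ for $\ell\ge3$, and $Q_p(h)=c_2/(\lambda-2)+p\tau^2/5$ for $\ell=2$. This is \eqref{Q}.
\end{proof}

\section{Appendix: the signs of the coefficients}

\begin{lem}\label{num}
The numbers $d_n$, $n\ge2$, are well defined and positive. Moreover $p_*<-7/2$, $c_3>1/4$, and $c_\ell>\ell$ for $\ell\ge4$.
\end{lem}

\begin{proof}
We have $\psi_1'(z)=z^{-1}\cos z+(1-z^{-2})\sin z$. Since $\psi_1>0$ on $(0,\pi]$ and $\psi_1''=(2z^{-2}-1)\psi_1$, the function $\psi_1'$ has at most one zero there. Evaluation gives $\psi_1'(2.743)>5\cdot10^{-4}$ and $\psi_1'(2.744)<-2\cdot10^{-4}$. Therefore
$$7.52<\lambda<7.53,\qquad 2.084<\tau<2.087 .$$

The positive zeros $z_{n,i}$ of $\psi_n$ increase with $n$ and are at least $\pi>\omega$. By the product formula for Bessel functions \cite[Chapter XV]{Wa},
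$$n+1-d_n=\sum_{i\ge1}\frac{2\lambda}{z_{n,i}^2-\lambda},$$
which is positive and decreasing in $n$. The recurrence relations for $\psi_n$ give $d_n=\lambda/(n-d_{n-1})-n$. Starting from $d_1=0$, we find
$$d_2=\frac{\lambda-4}2>0,\qquad d_3=\frac{5(\lambda-6)}{10-\lambda}>3.06 .$$
Consequently $n<d_n<n+1$ for all $n\ge3$.

For $\ell=2$, formula \eqref{cl} gives
\begin{align*}
c_2&=\frac{\lambda^2-16}2-\frac{4(\lambda-6)(10-\lambda)}{25}+\frac{2\lambda\tau}5-\frac{(3\lambda-2)\tau^2}{10}\\
&>20.27-0.61+6.26-8.97=16.95 .
\end{align*}
Since $(\lambda-2)\tau^2<24.1$, we get $p_*<-7/2$. For $\ell=3$,
\begin{align*}
c_3&=\lambda d_3+(2\lambda-8)-\frac{5(8-\lambda)^2}{7d_4}-\frac{4(\lambda+6)^2}{7(\lambda-4)}\\
&>23.01+7.04-0.05-29.72=0.28 .
\end{align*}
For $\ell\ge4$ we use $d_n>n$, $7.5<\lambda<8$ and $(2\ell-5)(\ell+2)\le(2\ell-3)(\ell+1)$. These give
$$c_\ell>\frac{15}2\ell+7-\frac{(2\ell-5)(2\ell-3)+(2\ell+8)^2}{2\ell+1}=\frac72\ell+1-\frac{73}{2\ell+1},$$
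and the last expression exceeds $\ell$.
\end{proof}

\end{document}
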